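# EVERY ENTANGLED GAUSSIAN STATE HERALDS QUANTUM NON-GAUSSIANITY

Claude

*Autonomous unpublished manuscript*

We study the state of light obtained by measuring one part of a Gaussian state and conditioning on the result. This state is called quantum non-Gaussian if it is not a mixture of Gaussian states, a property graded by the stellar rank. Entanglement of the initial state is known to be necessary for quantum non-Gaussianity to appear.

We prove that it is also sufficient, for any number of modes and including bound entangled states. In fact, a generic rank-one outcome heralds a state of infinite stellar rank. We also prove that a Gaussian channel sends every input to a mixture of Gaussian states if and only if it is entanglement breaking. This gives the exact amount of thermal noise that quantum non-Gaussianity can survive.

**1. Introduction.** In 1974 Hudson [10] showed that a pure state with a nonnegative Wigner function is Gaussian. A mixed state, on the other hand, can have a nonnegative Wigner function and still lie outside the convex hull of the Gaussian states. States outside this hull are called *quantum non-Gaussian*. Witnesses for them were given in [6, 7], and the property was observed for heralded photons in [13, 17]. The hull is the free set of the resource theories in [1, 18] and the lowest level of the stellar hierarchy of Chabaud, Markham and Grosshans [3].

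*Conditional preparation* is the usual way of making such states in optics: one produces a Gaussian state, measures some of its modes, and keeps the others if a chosen outcome occurs. Which correlations does this require? For Wigner negativity the relevant notion is Gaussian Einstein–Podolsky–Rosen steering. It is necessary for every measurement [20] and sufficient in the photon subtraction scheme of [21]; see [5] for a recent development. For quantum non-Gaussianity, Walschaers [19] proved that entanglement is necessary. To our knowledge, the converse was known only when steering yields Wigner negativity and, through explicit witnesses, for particular families of states.

There is a parallel question for noise. Ivan, Sabapathy and Simon [12] and Sabapathy [15] showed that, up to a Gaussian unitary at the output, a Gaussian channel produces only mixtures of coherent states exactly when it is entanglement breaking. Mixtures of arbitrary Gaussian states form a larger set, so one might expect less noise to suffice for reaching it.

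This paper settles both questions. The difficulty is that the squeezing may vary from one component of a mixture to another. A common squeezing could be deconvolved from the state, leaving a function whose positivity can be tested. Here all squeezings have to be excluded together. We do this with truncations of unbounded Gaussian filters, which move the problem along a path of formal Gaussian kernels. At the end of the path some squeezings are too large to occur. The path can be travelled backwards, and the exclusion persists. Finitely many round trips exclude every squeezing.

Section 2 recalls the physical notions. Section 3 states the results and the proposition on which they rest. Section 4 treats thermal noise in one mode. Section 5 derives the results from the proposition, and Section 6 proves it.

**2. Physical background.** We refer to [22] for Gaussian states and channels and to [19] for non-Gaussian states.

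2.1. *Modes of light and stellar rank.* We use the Bargmann representation [2]. The Hilbert space $\mathcal F_n$ of $n$ modes consists of the entire functions on $\mathbb C^n$ in which the monomials $y^\alpha/\sqrt{\alpha!}$ form an orthonormal basis. These are the photon number states, so polynomials are finite superpositions of number states. We write $u\cdot y=\sum u_jy_j$ and $g^*(y)=\overline{g(\bar y)}$. If $g(y)=e^{u\cdot y}$, then $\langle g^*|\psi\rangle=\psi(u)$.

A vector $\psi\in\mathcal F_n$ has *stellar rank* at most $r$ [3, 4] if

$$\psi(u)=p(u)\exp\big(u\cdot\xi+\tfrac12u\cdot\zeta u\big),\qquad \deg p\le r,\tag{1}$$

where $p$ is a polynomial, $\xi\in\mathbb C^n$ and $\zeta$ is a complex symmetric matrix. Normalizability forces $\|\zeta\|<1$. Rank zero gives the pure Gaussian states.

Let $\mathcal S_r$ be the trace-norm closed convex cone generated by the corresponding operators $|\psi\rangle\langle\psi|$. It contains all discrete and continuous mixtures of them. A positive operator is *quantum non-Gaussian* if it is not in $\mathcal S_0$, and it has *infinite stellar rank* if it is in no $\mathcal S_r$.

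Vectors of finite energy form a Hilbert space with squared norm $\langle f|1+\mathbf N|f\rangle$, where $\mathbf N$ is the photon number. We call a property *generic* if it holds on a dense $G_\delta$ subset of the Fock space and also on a dense $G_\delta$ subset of this smaller space.

2.2. *Conditional preparation and noisy transmission.* We associate with $f\in\mathcal F_m$ a positive operator $\Psi(f)$ on $\mathcal F_n$ in two situations.

In the first, $\rho$ is a Gaussian state on $\mathcal F_m\otimes\mathcal F_n$, and

$$\Psi(f)=\operatorname{Tr}_{\mathcal F_m}\big[(|f^*\rangle\langle f^*|\otimes1)\rho\big]$$

is the unnormalized state heralded by the projection onto $f^*$. In the second, $\Phi$ is a Gaussian channel from $m$ modes to $n$ modes, and $\Psi(f)=\Phi(|f\rangle\langle f|)$. The channel is *entanglement breaking* if $\Phi\otimes\mathrm{id}$ has only separable outputs.

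We use two known results.

(A) A separable Gaussian state is a mixture of products of Gaussian states [23].

(B) An entanglement breaking Gaussian channel consists of a measurement followed by the preparation of a Gaussian state that depends on the outcome [9].

In both situations $\Psi$ is continuous in trace norm. Moreover, if

$$\Theta(f,g)=\langle g^*|\Psi(f)|g^*\rangle,$$

then $\Theta^{1/2}$ is a seminorm in each argument and is at most $\|f\|\|g\|$.

**3. Formal covariances and results.** We first express both situations through a single symmetric matrix. For this purpose we assume that $\rho$ is centered, or that $\Phi$ adds no displacement. The theorems do not need this assumption.

*Formal Gaussian expectations.* Regard $\mathbb C^n$ as a Euclidean space with $\langle t,y\rangle=\operatorname{Re}\bar t\cdot y$. Operators on it are real-linear unless stated otherwise. For a symmetric, possibly indefinite, operator $\Sigma$ on a Euclidean space, put

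$$E_\Sigma[h]=\mathbb E\,h(\Sigma^{1/2}G).$$

Here $G$ is a standard Gaussian vector, the square root is imaginary on the negative eigenspaces, and $h$ is extended holomorphically to the complexification. For polynomial $h$ this equals $[e^{\langle\nabla,\Sigma\nabla\rangle/2}h](0)$. The usual rules for linear images and independent sums of Gaussian vectors therefore hold, as does

$$E_\Sigma[e^{\langle\omega,w\rangle}h(w)]=e^{\langle\omega,\Sigma\omega\rangle/2}E_\Sigma[h(w+\Sigma\omega)].\tag{2}$$

Let $e_t(y)=\exp(\bar t\cdot y/2)$, so that $|e_t(y)|^2=e^{\langle t,y\rangle}$. These are unnormalized coherent states. By Gaussianity, $\Theta(e_s,e_t)$ is a constant $\kappa>0$ times the exponential of a real quadratic form in $(s,t)$. Hence there is a unique symmetric $\Sigma$ on $\mathbb C^m\oplus\mathbb C^n$ such that

$$\Theta(f,g)=\kappa\,Q_f^\Sigma(g),\qquad Q_f^\Sigma(g):=E_\Sigma\big[|f(x)|^2|g(y)|^2\big],\tag{3}$$

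for $f=e_s$ and $g=e_t$. Differentiation in $s$ and $t$ extends (3) to polynomial multiples of $e_s$ and $e_t$. We denote the blocks of $\Sigma$ by $\Sigma_{xx}$, $\Sigma_{xy}$, $\Sigma_{yx}$, $\Sigma_{yy}$.

*Class of mixtures.* Let $\mathcal Z_n$ be the space of symmetric antilinear operators on $\mathbb C^n$. Each has the form $Zt=\zeta\bar t/2$ with $\zeta$ complex symmetric, and its spectrum is symmetric about zero. Setting $H_Z=\exp(\frac12\partial\cdot\zeta\partial)$, we have for holomorphic polynomials $g$

$$e^{\langle\nabla,Z\nabla\rangle/2}|g|^2=|H_Zg|^2.\tag{4}$$

Fix $r\ge0$. For $Z\in\mathcal Z_n$, $\xi\in\mathbb C^n$ and a nonzero polynomial $p$ of degree at most $r$, define the *elementary functional*

$$\ell(g)=[p(\partial)H_Zg](\xi)=\mathbb E\,(p(\partial)g)(\xi+SG).\tag{5}$$

Here $G$ is standard Gaussian in $\mathbb R^n$, and $S$ is a complex matrix with $SS^{\mathsf t}=\zeta$ and $\|S\|^2=\|\zeta\|$. We call $Z$ the *squeezing* of $\ell$. The generating function $\ell(e^{u\cdot y})$ is the right side of (1), now with no restriction on $\|\zeta\|$.

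For compact $K\subset\mathcal Z_n$, let $\mathcal C_r(K)$ be the cone of finite quadratic forms on polynomials that can be written as

$$Q(g)=\int|\ell(g)|^2\,d\nu(\ell).\tag{6}$$

Here $\nu$ is a positive Borel measure on the parameters $(Z,\xi,p)$, with $Z\in K$ and with the coefficient vector of $p$ of norm one. Scalar factors can always be absorbed into $\nu$, and zero functionals discarded.

A pair $(\Sigma,K)$ is *admissible* if $Q_f^\Sigma\in\mathcal C_r(K)$ for every polynomial $f$. We call $\Sigma$ admissible if this holds for some $K$. We call $\Sigma$ *split* if

$$\Sigma=\Delta+(Z_x\oplus Z_y),\qquad\Delta\ge0,\quad Z_x\in\mathcal Z_m,\quad Z_y\in\mathcal Z_n.\tag{7}$$

3.1. *Conditional preparation.* The following proposition applies to every symmetric $\Sigma$, whether or not it comes from a state or a channel.

PROPOSITION 1. *If $\Sigma$ is admissible for some $r\ge0$, then $\Sigma$ is split.*

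THEOREM 1. *Let $\rho$ be a Gaussian state of $m+n$ modes.*

(i) *If $\rho$ is separable, then every heralded state $\Psi(f)$ belongs to $\mathcal S_0$.*

(ii) *If $\rho$ is entangled, then $\Psi(f)$ has infinite stellar rank for generic $f$. For each $r$ there is also a polynomial $f$ with $\Psi(f)\notin\mathcal S_r$.*

Part (i) is due to Walschaers [19]. Part (ii) requires neither steerability nor a negative partial transpose, so it covers the bound entangled states of [23]. The outcomes in (ii) have positive probability, since $0\in\mathcal S_r$.

3.2. *Noisy transmission.* The same dichotomy holds for channels.

THEOREM 2. *Let $\Phi$ be a Gaussian channel from $m$ modes to $n$ modes.*

(i) *If $\Phi$ is entanglement breaking, then all its outputs belong to $\mathcal S_0$.*

(ii) *Otherwise $\Phi(|f\rangle\langle f|)$ has infinite stellar rank for generic $f$. For each $r$ there is also a polynomial $f$ whose output is not in $\mathcal S_r$.*

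REMARKS. Thus no Gaussian channel caps the stellar rank at a finite level without reducing it to zero. By density in the energy norm, the input in (ii) can have arbitrarily small mean photon number. The proofs use compactness, and they give no bound on the degree of the polynomials or on the heralding probability.

**4. Thermal noise in one mode.** Let $\mathcal N_\mu$ displace a mode by a random amount with density $(\pi\mu)^{-1}e^{-|z|^2/\mu}$. Combining Theorem 2 with the entanglement breaking thresholds of [9] gives the following table, in which $\bar n$ is the mean photon number of the environment.

| Channel | All outputs are Gaussian mixtures if and only if |
|---|---|
| Additive noise $\mathcal N_\mu$ | $\mu\ge1$ |
| Thermal loss, transmissivity $0<\eta<1$ | $\bar n\ge\eta/(1-\eta)$ |
| Thermal amplifier, gain $\eta>1$ | $\bar n\ge1/(\eta-1)$ |

Below each threshold, a generic output has infinite stellar rank. For comparison, every output of $\mathcal N_\mu$ has a nonnegative Wigner function once $\mu\ge1/2$.

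For a non-Gaussian pure input, the output of $\mathcal N_\mu$ is not a mixture of coherent states at any $\mu<1$ [14]. Quantum non-Gaussianity behaves differently: no single finite superposition of number states can reveal its threshold.

PROPOSITION 2. *For each polynomial $f$ there is $\mu_f<1$ such that $\mathcal N_\mu(|f\rangle\langle f|)\in\mathcal S_0$ for all $\mu\ge\mu_f$.*

**5. Proofs of the theorems.** We start with a closure property that is used throughout.

LEMMA 1. *The cone $\mathcal C_r(K)$ is closed under pointwise limits of sequences.*

PROOF. Put $b_d(\ell)=\sum_{|\alpha|\le d}|\ell(y^\alpha)|^2$. This is continuous in the parameters and is $O((1+|\xi|)^{2d})$. We claim that for every $k$ there are $d$ and $c>0$ such that $b_d(\ell)\ge c(1+|\xi|)^k$ for all parameters.

On polynomials of degree at most $d$, the operators $H_Z^{\pm1}$ are bounded uniformly over $K$. We may therefore take $Z=0$. Choose a coefficient $p_\alpha$ of largest modulus. The polynomial $h=(y-\xi)^\alpha$ has coefficients $O((1+|\xi|)^r)$, and $\ell(h)=\alpha!\,p_\alpha$. This proves the claim for $|\xi|\le\sqrt n$.

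Otherwise choose $j$ with $|\xi_j|\ge|\xi|/\sqrt n$, and set

$$v(y)=\xi_j^N\big[1-(1-y_j^N/\xi_j^N)^{r+1}\big].$$

Its coefficients are bounded by $2^{r+1}$, and $v-\xi_j^N$ vanishes to order $r+1$ at $\xi$. Thus $\ell(hv)=\xi_j^N\alpha!\,p_\alpha$, and $b_d^{1/2}\ge c|\xi|^{N-r}$ for $d=r+N(r+1)$. The claim follows.

The measures representing a pointwise convergent sequence consequently have bounded mass and bounded moments of every order in $\xi$. A subsequence converges weakly, and each function $|\ell(g)|^2$ is uniformly integrable. The limiting measure represents the limiting form. □

Let $K_0=\{Z:\|Z\|\le1/2\}$, and let $Lg=e_t\,g(\cdot-v)$ for fixed $t$ and $v$. If $\psi$ has the form (1), then $g\mapsto\langle(Lg)^*|\psi\rangle$ has generating function $e^{-u\cdot v}\psi(u+\bar t/2)$. It is therefore elementary, with squeezing in $K_0$. By Lemma 1,

$$\sigma\in\mathcal S_r\quad\Longrightarrow\quad\big(g\mapsto\langle(Lg)^*|\sigma|(Lg)^*\rangle\big)\in\mathcal C_r(K_0).\tag{8}$$

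Conversely, suppose that $\sigma$ is trace class and $g\mapsto\langle g^*|\sigma|g^*\rangle$ has a representation (6). Summing over the number basis shows that almost every generating function belongs to $\mathcal F_n$. Hence $\sigma\in\mathcal S_r$.

PROOF OF THEOREMS 1 AND 2. Parts (i) follow from (A) and (B). For parts (ii), note that displacements preserve $\mathcal S_r$ and are homeomorphisms in both topologies. It suffices to prove genericity in the centered case. The assertions about polynomials then follow, because $\{f:\Psi(f)\notin\mathcal S_r\}$ is open and nonempty.

We first check that $\Sigma$ in (3) is not split. If (7) held, then (4) would give

$$\Theta(f,g)=\kappa\,\mathbb E\,|H_{Z_x}f(W_x)|^2\,|H_{Z_y}g(W_y)|^2,\qquad W\sim N(0,\Delta).$$

Let $\psi_x$ and $\psi_y$ be the generating functions of the two random functionals. Both equal one at the origin.

For a state, finiteness of the trace makes both functions normalizable almost surely. Polarization then gives $\rho=\kappa\,\mathbb E\,|\psi_x\rangle\langle\psi_x|\otimes|\psi_y\rangle\langle\psi_y|$, which is separable.

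For a channel, taking $f=1$ shows that $\psi_y$ is normalizable almost surely. An input $\sum_kf_k\otimes\chi_k$, with finitely many polynomials $f_k$, is mapped by $\Phi\otimes\mathrm{id}$ to a mixture of the product vectors $\psi_y\otimes\sum_kH_{Z_x}f_k(W_x)\chi_k$. Such inputs are dense, so $\Phi$ is entanglement breaking. In both cases the hypothesis of (ii) is contradicted.

It follows that $\Sigma_{xy}\ne0$. Indeed, (3) applied to linear functions shows that the complex-linear parts of $\Sigma_{xx}$ and $\Sigma_{yy}$ are nonnegative, so $\Sigma_{xy}=0$ would make $\Sigma$ split. Choose $s,t$ with $\langle s,\Sigma_{xy}t\rangle=1$.

By Baire's theorem, it remains to show that each closed set $\{f:\Psi(f)\in\mathcal S_r\}$ has empty interior in either topology. Suppose that its interior is nonempty. Then the interior contains a polynomial $f_0$. For $\lambda>0$ and polynomials $f,g$, put

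$$(u_\lambda,v_\lambda)=\Sigma(s,\lambda t),\qquad f_\lambda=e^{-\lambda/4}e_s\,f(\cdot-u_\lambda),\qquad g_\lambda=e_{\lambda t}\,g(\cdot-v_\lambda).$$

As $\lambda\to\infty$, $f_\lambda$ tends to zero within a fixed finite-dimensional space of finite-energy vectors. Thus $\Psi(f_0+f_\lambda)\in\mathcal S_r$ for large $\lambda$. By (2) and (3),

$$\Theta(f_\lambda,g_\lambda)=c_\lambda Q_f^\Sigma(g),\qquad c_\lambda=\kappa\exp\tfrac12\big(\lambda+\langle s,\Sigma_{xx}s\rangle+\lambda^2\langle t,\Sigma_{yy}t\rangle\big).$$

On the other hand, $\Theta(f_0,g_\lambda)$ is a polynomial in $\lambda$ times $\exp(\lambda^2\langle t,\Sigma_{yy}t\rangle/2)$, so it is $o(c_\lambda)$. The triangle inequality gives

$$c_\lambda^{-1}\Theta(f_0+f_\lambda,g_\lambda)\longrightarrow Q_f^\Sigma(g).$$

By (8) and Lemma 1, $Q_f^\Sigma\in\mathcal C_r(K_0)$. Since $f$ was arbitrary, $\Sigma$ is admissible. This contradicts Proposition 1. □

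PROOF OF PROPOSITION 2. The overlap of $\mathcal N_\mu(|z\rangle\langle z|)$ with a coherent state $|z'\rangle$ is $(1+\mu)^{-1}e^{-|z-z'|^2/(1+\mu)}$. Hence

$$\Sigma=\frac1{2(1+\mu)}\begin{pmatrix}\mu&\Gamma\\ \Gamma&\mu\end{pmatrix},\qquad\Gamma y=\bar y.$$

Let $f\ne0$ have degree $N$, and let $\gamma_V$ be the centered Gaussian measure on $\mathbb C$ with covariance $V$. With $\tau^2=\mu/(2+2\mu)$, we have

$$Q_f^\Sigma(g)=\int h_\mu(y)|g(\tau y)|^2\,d\gamma_1(y),\qquad h_\mu(y)=E_{(\mu-1)/(2\mu)}\big[|f(\tau\bar y/\mu+\cdot)|^2\big].$$

The function $h_\mu$ lies in the space $\mathcal R$ of real polynomials of degree at most $2N$. It depends continuously on $\mu$, and $h_1(y)=|f(\bar y/2)|^2$.

For $k\in\mathcal R$ and $Z\in\mathcal Z_1$ with $\|Z\|<1$, set $R_Zk(y)=E_{Z-Z^2}[k((1-Z)y+\cdot)]$. Comparing covariances and using (4),

$$\int(R_Zk)|g|^2\,d\gamma_1=\int k\,|H_Zg|^2\,d\gamma_{1-Z}.$$

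Let $\mathcal H\subset\mathcal R$ be the convex cone generated by the $R_Zk$ with $k\ge0$. By this identity and the observation after (8), the output is in $\mathcal S_0$ whenever $h_\mu\in\mathcal H$. In view of Theorem 2(i), it suffices to show that $h_1$ is interior to $\mathcal H$.

If it is not, some nonzero functional $\Lambda$ is nonnegative on $\mathcal H$ and vanishes at $h_1$. Taking $Z=0$ shows that $\Lambda$ is nonnegative on nonnegative polynomials. After homogenization, it is therefore a finite positive combination of point evaluations. The leading part of $h_1$ is a positive multiple of $|y|^{2N}$, so none of the points is at infinity. Thus $\Lambda=\sum_jc_j\delta_{z_j}$, where $c_j>0$ and the $z_j$ are distinct zeros of $h_1$. There are at most $N$ of them.

Choose a unit vector $v$ for which the numbers $\langle v,z_j\rangle$ are distinct. Take $k=\prod_j\langle v,y-z_j\rangle^2$ and $Z$ with $Zv=-v$. At each $z_j$, both $k$ and its gradient vanish, and its Hessian is a positive multiple of $vv^T$. Hence

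$$\Lambda(R_{\epsilon Z}k)=\frac\epsilon2\sum_jc_j\,\langle\nabla,Z\nabla\rangle k(z_j)+O(\epsilon^2)<0$$

for small $\epsilon>0$, a contradiction. □

**6. Proof of Proposition 1.** We first give two ways of changing an admissible pair. We then reduce $\Sigma$ to a normal form, for which they can be iterated until $K$ is empty. Throughout, $r$ is fixed and $T_N(z)=\sum_{j\le N}z^j/j!$.

6.1. *Excluding and transporting squeezings.* The first lemma is a comparison of growth rates. Related comparisons appear in the separability results of [16, 24].

LEMMA 2. *If $(\Sigma,K)$ is admissible, then so is $(\Sigma,K\cap\{Z\le\Sigma_{yy}\})$.*

PROOF. Let $\nu$ represent $Q_f^\Sigma$. Apply (6) to $T_N(\bar t\cdot y/2)$ and let $N\to\infty$. Fatou's lemma and (2) give

$$\int|p(\bar t/2)|^2e^{\langle t,\xi\rangle+\langle t,Zt\rangle/2}\,d\nu\le P(t)\,e^{\langle t,\Sigma_{yy}t\rangle/2}$$

for a polynomial $P$. Multiply by $\exp(-\langle t,\Sigma_{yy}t\rangle/2-\delta|t|^2)$, with $\delta>0$, and integrate in $t$. For $\nu$-almost every functional,

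$$\int|p(\bar t/2)|^2\exp\big(\langle t,\xi\rangle+\tfrac12\langle t,(Z-\Sigma_{yy}-2\delta)t\rangle\big)\,dt<\infty.$$

The integrals of $|p(\bar t/2)|^2$ over unit balls are bounded away from zero, because translations preserve the leading coefficients. The quadratic form in the exponent therefore has no positive direction. Let $\delta\to0$ along a sequence. □

Since $Z$ has symmetric spectrum, $Z\le\Sigma_{yy}$ implies $\|Z\|\le\|\Sigma\|$.

LEMMA 3. *Let $(\Sigma,K)$ be admissible, with $\|Z\|\le\|\Sigma\|$ on $K$. Let $C=C_x\oplus C_y$, where $C_x\in\mathcal Z_m$, $C_y\in\mathcal Z_n$ and $\|C\|\|\Sigma\|\le1/4$. Then $(\Sigma',K')$ is admissible, where*

$$\Sigma'=(1-\Sigma C)^{-1}\Sigma,\qquad K'=\{(1-ZC_y)^{-1}Z:Z\in K\}.$$

PROOF. Write $C_yy=2\overline{My}$ with $M$ complex symmetric, and put $q(y)=\frac12y\cdot My$. Then $|e^{q(y)}|^2=e^{\langle y,C_yy\rangle/2}$. Define $q_0(x)$ from $C_x$ in the same way. For polynomials $f$ and $g$, set

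$$f_N=T_N(q_0)f,\qquad g_N=T_N(q)g.$$

On the complexification, the extensions of these quadratic forms and of their conjugates satisfy $|q|+|\bar q|+|q_0|+|\bar q_0|\le\|C\||w|^2$. At $w=\Sigma^{1/2}G$ the right side is at most $|G|^2/4$. Since $|T_N(z)|\le e^{|z|}$, dominated convergence applies to all the expectations $E_\Sigma$ below.

Fix $N$, and let $\nu$ represent $Q_{f_N}^\Sigma$. We have $Q_{f_N}^\Sigma(g_L-g_{L'})\to0$ as $L,L'\to\infty$. The functions $\ell\mapsto\ell(g_L)$ thus form a Cauchy sequence in $L^2(\nu)$. Since $\|\zeta\|\|M\|=\|Z\|\|C_y\|\le1/4$, dominated convergence in (5) shows that they converge pointwise to $\ell(e^qg)$. Hence

$$E_\Sigma\big[|f_N|^2|e^qg|^2\big]=\int|\ell(e^qg)|^2\,d\nu.\tag{9}$$

For $Y=\xi+SG$, Gaussian integration gives

$$\mathbb E\,e^{q(Y)+u\cdot Y}=c\exp\big(u\cdot\xi'+\tfrac12u\cdot\zeta'u\big),$$

where $\xi'=(1-\zeta M)^{-1}\xi$, $\zeta'=(1-\zeta M)^{-1}\zeta$, and $c$ does not depend on $u$. Applying $p(\partial)$ to $e^{q(y)+u\cdot y}$ produces a polynomial factor of total degree at most $r$ in $(u,y)$. Each factor $Y_j$ in the expectation is obtained by differentiating in $u_j$, which raises the degree of the prefactor by at most one.

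Thus $g\mapsto\ell(e^qg)$ is elementary or zero, with parameters depending continuously on those of $\ell$. Since $ZC_y=\zeta M$, its squeezing is $(1-ZC_y)^{-1}Z$. The form (9) therefore belongs to $\mathcal C_r(K')$.

Now let $N\to\infty$. By Lemma 1, the cone also contains the form

$$E_\Sigma\big[e^{\langle w,Cw\rangle/2}|f|^2|g|^2\big]=\det(1-\Sigma C)^{-1/2}\,Q_f^{\Sigma'}(g).$$

This equality is again Gaussian integration, valid because $\|\Sigma^{1/2}C\Sigma^{1/2}\|<1$. The constant is positive. □

6.2. *Construction of the normal form.* The next operations need not be reversible. They are used only in the reduction.

LEMMA 4. *If $\Sigma$ is admissible, then so are:*

(a) $\Sigma+\Delta$, *for $\Delta\ge0$;*

(b) $\Sigma+(Z_x\oplus Z_y)$, *for $Z_x\in\mathcal Z_m$ and $Z_y\in\mathcal Z_n$;*

(c) $(A\oplus A')\Sigma(A\oplus A')^T$, *for complex-linear maps $A$ on $\mathbb C^m$ and $A'$ on $\mathbb C^n$ with values in any complex Euclidean spaces.*

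PROOF. The three new forms are

$$\mathbb E\,Q^\Sigma_{f(\cdot+W_x)}\big(g(\cdot+W_y)\big),\qquad Q^\Sigma_{H_{Z_x}f}(H_{Z_y}g),\qquad Q^\Sigma_{f\circ A}(g\circ A'),$$

where $W\sim N(0,\Delta)$. On the generating function of $\ell$, the operations on $g$ act by multiplication by $e^{u\cdot W_y}$, multiplication by a Gaussian, and a linear substitution. Each preserves the form (1) and keeps the squeezings in a compact set.

In (a) the squeezings are unchanged and the integrand is a polynomial in $W$. Replace the law of $W$ by finitely supported laws that match more and more of its moments, and apply Lemma 1. □

By a *block* we mean a Euclidean space $U$ with two orthogonal complex structures $J,J'$ of one of the following types.

(I) $U=\mathbb R^2$ and $J'=\pm J$.

(II) $U$ is the space of quaternions, and $J,J'$ are left multiplications by $\mathbf i$ and by $\mathbf i'=\mathbf i\cos\vartheta+\mathbf j\sin\vartheta$, with $\sin\vartheta\ne0$.

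Any pair of orthogonal complex structures is an orthogonal sum of blocks. This is a standard relative of the two-subspace theorem [8], and we recall the argument. The symmetric operator $-(JJ'+J'J)/2$ commutes with $J$ and $J'$. On its eigenspace for an eigenvalue $c$, the skew operator $J'-cJ$ anticommutes with $J$ and has square $-(1-c^2)$. If it vanishes, we obtain blocks of type (I). Otherwise its normalization and $J$ generate an orthogonal action of the quaternions, and we obtain blocks of type (II).

For a block, let $\mathcal Z$ and $\mathcal Z'$ be the spaces of symmetric operators anticommuting with $J$ and $J'$, respectively. Put $\mathcal A=\mathcal Z\cap\mathcal Z'$.

LEMMA 5. *Every block has the following properties.*

(a) *Every traceless symmetric operator belongs to $\mathcal Z+\mathcal Z'$.*

(b) *For each $v\ne0$ there is $C\in\mathcal A$ with $Cv=-v$.*

(c) *For each $D\in\mathcal Z'$ there are $v\ne0$ and $C\in\mathcal A$ with $Cv=Dv$.*

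PROOF. In type (I), all three spaces consist of the traceless symmetric operators, and the assertions are immediate.

In type (II), the maps $v\mapsto\mathbf a v\mathbf b$, with $\mathbf a$ and $\mathbf b$ imaginary, span the traceless symmetric operators. Such a map is in $\mathcal Z$ if $\mathbf a\perp\mathbf i$, and in $\mathcal Z'$ if $\mathbf a\perp\mathbf i'$. These two planes span the imaginary quaternions, which proves (a).

The maps $v\mapsto\mathbf k v\mathbf b$ belong to $\mathcal A$. For fixed $v\ne0$ their values fill $(\mathbf kv)^\perp$. This hyperplane contains $-v$, which proves (b). Finally, the quadratic form $v\mapsto\langle Dv,\mathbf kv\rangle$ has trace zero, since $D$ is symmetric and multiplication by $\mathbf k$ is skew. It vanishes at some $v\ne0$, which proves (c). □

The next reduction starts from a linear witness, as in the second-moment approach to Gaussian entanglement of [11, 23].

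LEMMA 6. *Suppose that some admissible $\Sigma$ is not split. Then there are a block $U$ and $a\in\mathbb R$ such that*

$$\Sigma_*=\begin{pmatrix}a&b\\ b&a\end{pmatrix},\qquad b=\sqrt{1+a^2},$$

*is admissible, with $x\in(U,J)$ and $y\in(U,J')$.*

PROOF. The split operators form a convex cone. It is closed, because $\operatorname{tr}\Delta=\operatorname{tr}\Sigma$ in (7) keeps $\Delta$ bounded along convergent sequences. Separation gives $F\ge0$ with $\operatorname{tr}(F\Sigma)<0$, whose diagonal blocks are orthogonal to $\mathcal Z_m$ and $\mathcal Z_n$. These blocks are therefore complex-linear.

Padding by zeros, as allowed by Lemma 4(c), we may assume that $m=n$. Adding a small multiple of the identity to $F$, we may assume that $F>0$. Apply Lemma 4(c) with $F_{xx}^{1/2}$ and $F_{yy}^{1/2}$. For the resulting $\Sigma$,

$$E_\Sigma\big[|x|^2+|y|^2-2\langle x,Ry\rangle\big]<0$$

for some real contraction $R$. Contractions are convex combinations of orthogonal operators, so we may take $R$ orthogonal.

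Identify the two spaces through $R$. We obtain one Euclidean space with two orthogonal complex structures, and $E_\Sigma|x-y|^2<0$. Decompose it into blocks. At least one block contributes a negative amount to this expectation. The projection onto it is linear for both complex structures, so by Lemma 4(c) we may keep only that block.

Put $z_\pm=(x\pm y)/2$. The formal covariance of $z_-$ has negative trace. By Lemmas 5(a) and 4(b), we can make it equal to $-2\epsilon$ times the identity, for some $\epsilon>0$. For large $\lambda$, the covariance of $(z_+,z_-)$ is then bounded above by $\operatorname{diag}(\lambda,-\epsilon)$. This covariance is admissible by Lemma 4(a).

In the coordinates $(x,y)$, its diagonal entries are $\lambda-\epsilon$ and its off-diagonal entries are $\lambda+\epsilon$. Rescaling $x$ and $y$ so that $4\lambda\epsilon=1$ gives $\Sigma_*$. □

6.3. *Proof that the normal form is not admissible.* For $C\in\mathcal A$, direct multiplication gives

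$$\Sigma(C):=\big(\Sigma_*^{-1}-(C\oplus(-C))\big)^{-1}=\begin{pmatrix}a-C&b\\ b&a+C\end{pmatrix}(1+C^2)^{-1}.\tag{10}$$

Because $b>|a|$, no singularity occurs, however large $C$ is. We can therefore reach $\Sigma(C)$ by small steps, truncating afresh at each one, much as poles are moved in the proof of Runge's theorem.

Fix $C\in\mathcal A$, and choose a positive integer $N$ with

$$N\ge4\|C\|\max_{0\le s\le1}\|\Sigma(sC)\|.$$

Put $\Sigma_j=\Sigma(jC/N)$. Lemma 3 with $(C\oplus(-C))/N$ leads from $\Sigma_j$ to $\Sigma_{j+1}$, and with the opposite sign it leads back. The corresponding maps on squeezings are mutually inverse, and the forward map is

$$Z_{j+1}=(1+Z_jC/N)^{-1}Z_j.\tag{11}$$

Let $L_C$ be the set of $Z_0\in\mathcal Z'$ whose iterates satisfy

$$Z_j\le(\Sigma_j)_{yy},\qquad j=0,\dots,N.$$

Each inequality gives $\|Z_j\|\le\|\Sigma_j\|$, so the next iterate is well defined. The set $L_C$ is compact. We claim that

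$$(\Sigma_*,K)\text{ admissible}\quad\Longrightarrow\quad(\Sigma_*,K\cap L_C)\text{ admissible}.\tag{12}$$

Indeed, alternate Lemmas 2 and 3 from $\Sigma_0=\Sigma_*$ up to $\Sigma_N$, ending with Lemma 2. The squeezings that remain are exactly the $N$th iterates of $K\cap L_C$. Then apply Lemma 3 backwards $N$ times. Its norm hypothesis holds at every step by the definition of $L_C$. This proves (12).

Induction in (11), using

$$1+\tfrac{j+1}NZC=\big(1+\tfrac jNZC\big)\big(1+\tfrac1NZ_jC\big),$$

shows that every $Z\in L_C$ satisfies

$$1+ZC\text{ is invertible},\qquad(1+ZC)^{-1}Z\le(a+C)(1+C^2)^{-1}.\tag{13}$$

No $Z\in\mathcal Z'$ satisfies (13) for all $C\in\mathcal A$. If $Z$ is invertible, apply Lemma 5(c) to $D=-Z^{-1}$. It gives $C$ and $v\ne0$ with $(1+ZC)v=0$, which violates the first condition. If instead $Zv=0$ for some unit vector $v$, Lemma 5(b) gives $C$ with $Cv=-bv$. Evaluating the second condition at $v$ would give

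$$0\le\frac{a-b}{1+b^2}<0.$$

The compact sets $L_C$ thus have empty intersection, and so do finitely many of them. If $(\Sigma_*,K)$ were admissible, finitely many applications of (12) would make $(\Sigma_*,\varnothing)$ admissible. This is impossible, since $Q_1^{\Sigma_*}(1)=1$. Together with Lemma 6, this proves Proposition 1. □
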